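# Generic twistor spinors and generic distributions: a short uniform proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hammerl and Sagerschnig proved that a conformal spin structure of signature (2,3) or (3,3) comes from a generic distribution if and only if it carries a generic twistor spinor. We give a short proof that treats both signatures at once and uses no information about harmonic curvature. The key observation is that the normalisation condition for the distribution can be written in terms of the 3-form $\langle\chi,uvw\chi\rangle$ of the spinor.

## 1. Introduction

Let $M$ be a connected manifold of dimension $n\in\{5,6\}$. A distribution $\mathcal D\subset TM$ of rank $n-3$ is *generic* if its growth vector is $(2,3,5)$ or $(3,6)$. Nurowski [N] and Bryant [Br] associated to $\mathcal D$ a conformal structure of split signature. The main theorem of Hammerl and Sagerschnig [HS2] characterises these structures by a generic twistor spinor, or equivalently by conformal holonomy in $G_2$ or $\mathrm{Spin}(3,4)$. The holonomy statements go back to [HS1] and Armstrong [A]. For $n=5$ the spinor was also found by Baraglia [Ba].

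**Previous proofs.** The simplest proofs I know run as follows.

*From the distribution to the spinor.* One first determines the shape of the curvature of the canonical Cartan connection of $\mathcal D$. In [N, Br] this comes from the explicit structure equations of the equivalence method. In [HS1, HS2] one computes the harmonic curvature module by Kostant's theorem and applies a representation-theoretic argument in each dimension. One then passes to the full curvature by a theorem of Čap [C].

*From the spinor to the distribution.* One reduces the conformal Cartan connection and shows that normalising the result does not change the conformal structure. For $n=6$ a short homogeneity count suffices [A]. For $n=5$ one must also show that a further curvature component vanishes [HS1].

**What is new.** The theorem is known, and the contribution is its proof. We express the normalisation condition through one 3-form, in formula (3). From this formula:

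- the twistor equation follows from one contraction of the torsion and the Riemannian Bianchi identity (§4);
- the reduced connection is seen directly to be normal, so it never has to be modified (§5).

There is no case distinction. We use no second Lie algebra cohomology, no BGG operators, no curvature decomposition by homogeneity, and no explicit basis of $\mathfrak g_2$ or $\mathfrak{spin}(3,4)$. The inputs are the standard facts in §2, which define the objects in the theorem. The conformal Killing field decomposition of [HS2] also follows quickly (§6).

The argument of §5 adapts the one Čap and Gover [CG] gave for CR Fefferman spaces. Lemma 3 starts from the usual integrability conditions for charged twistor spinors (compare [L]).

## 2. Setting and statement

All spin groups are identity components. Repeated indices are summed, and the metric identifies vectors with covectors.

### Spinors

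We recall some classical algebra [H]. Let $V=\mathbb R^n$ carry a split metric $g$, and let $\Delta$ be its real spinor module, with $vv\psi=g(v,v)\psi$. (Our $g$ is the negative of that in [HS2].) Put $S=S'=\Delta$ for $n=5$, and $S=\Delta_+$, $S'=\Delta_-$ for $n=6$. These spaces have dimension 4.

There is a symplectic form on $\Delta$ which pairs $S$ with $S'$ and satisfies
$$\langle v\psi,\psi'\rangle=\langle\psi,v\psi'\rangle,\qquad\text{hence}\qquad\langle\psi,v\psi\rangle=0.\tag{1}$$
The group $\mathrm{Spin}(V)$ is $\mathrm{Sp}(4,\mathbb R)$ or $\mathrm{SL}(4,\mathbb R)$ and is transitive on $S\setminus0$. So every nonzero $\chi\in S$ is pure: $\ker\chi=\{v:v\chi=0\}$ is maximal isotropic, of dimension $n-3$, and it annihilates only the multiples of $\chi$. By (1) and dimension,
$$V\chi=\{\psi\in S':\langle\chi,\psi\rangle=0\}.\tag{2}$$
We write $\gamma_a$ for Clifford multiplication by a basis vector $e_a$.

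A *twistor spinor* is an $S$-valued spinor field $\chi$ with $\nabla_a\chi=\gamma_a\tau$ for some $\tau$, necessarily $\tau=\frac1n\gamma^a\nabla_a\chi$. This equation is conformally invariant for $\chi$ of weight $\frac12$. The twistor spinor is *generic* if $\langle\chi,\tau\rangle\ne0$.

### Groups

Let $\tilde G=\mathrm{Spin}(V\oplus\mathbb R^{1,1})$, with Lie algebra $\tilde{\mathfrak g}=V\oplus\mathfrak{co}(V)\oplus V^*$. Let $\tilde P=\mathrm{CSpin}(V)\ltimes\exp V^*$.

The (half-)spin module of $\tilde G$ is $\mathbb S=S\oplus S'$. The algebra $\mathfrak{co}(V)$ acts on each summand by a weighted spin representation. The elements $v\in V$ and $Z\in V^*$ act by
$$v\cdot(\chi,\tau)=(-v\tau,0),\qquad Z\cdot(\chi,\tau)=(0,cZ\chi),$$
where $c\neq0$ is a constant. The quadratic form $q(\chi,\tau)=\langle\chi,\tau\rangle$ is invariant.

Fix $\varepsilon=\pm1$ and $s_0=(\chi_0,\tau_0)$ with $q(s_0)=\varepsilon$. Let $G\subset\tilde G$ be the stabiliser of $s_0$, and let $P=G\cap\tilde P$. We allow both signs in order to cover every generic twistor spinor. They are exchanged by the Clifford product of two orthogonal vectors of norms $1$ and $-1$, that is, by reversing the space and time orientations.

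By (2), $\exp V^*$ is transitive on the points $(\chi_0,\tau)$ with $q=\varepsilon$. This has two consequences.

- $\tilde P$ is transitive on $\{q=\varepsilon\}$. Hence $\tilde G=\tilde PG$ and $\mathfrak g/\mathfrak p=\tilde{\mathfrak g}/\tilde{\mathfrak p}=V$.
- $P$ maps onto the stabiliser of $\chi_0$ in $\mathrm{CSpin}(V)$.

### Cartan connections

For a parabolic geometry, the Killing form identifies the nilradical $\mathfrak p_+$ with $(\mathfrak g/\mathfrak p)^*$. Let $Z^a\in\mathfrak p_+$ be dual to $e_a$. The geometry is *normal* if its curvature $\kappa$ satisfies
$$\partial^*\kappa:=Z^a\otimes[Z^b,\kappa_{ab}]-\tfrac12[Z^b,Z^c]\otimes\kappa_{bc}=0.$$
Rescaling the Killing form does not affect this condition. A geometry whose curvature is $\mathfrak p$-valued is regular. We use two standard facts.

**(A) Distributions** ([H, K] for the groups; [CS, §§3.1, 4.3]). The group $G$ is split $G_2$ or $\mathrm{Spin}(3,4)$, and $P$ is a connected parabolic subgroup. The annihilator $D_0\subset V$ of $[\mathfrak p_+,\mathfrak p_+]$ has dimension $n-3$, and $P$ acts on it as $\mathrm{GL}^+(D_0)$. Fix an orientation of $D_0$. Then $(\mathcal G,\omega)\mapsto\mathcal G\times_PD_0$ is an equivalence from regular normal Cartan geometries of type $(G,P)$ to oriented generic distributions.

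**(B) Conformal structures** ([CS, §1.6], [BJ]). Conformal spin structures $\mathcal C$ are equivalent to normal Cartan geometries $(\tilde{\mathcal G},\tilde\omega)$ of type $(\tilde G,\tilde P)$. In terms of a metric in $\mathcal C$, the curvature $\kappa_{bc}$ lies in $\mathfrak{so}(V)\oplus V^*$. Its components are the Weyl tensor $W_{bcde}$ and the Cotton tensor, a constant multiple of $\nabla^dW_{bcde}$.

Twistor spinors $\chi$ correspond bijectively to parallel spin tractors $s=(\chi,\tau)$. These are the equivariant maps $s:\tilde{\mathcal G}\to\mathbb S$ with $ds+\tilde\omega\cdot s=0$. In particular $\langle\chi,\tau\rangle=q(s)$ is constant. The conformal holonomy $\mathrm{Hol}(\mathcal C)\subset\tilde G$ is the holonomy of $\tilde\omega$.

### The theorem

Let $\mathcal D$ be an oriented generic distribution, with regular normal geometry $(\mathcal G,\omega)$. The *Fefferman-type construction* extends $\omega$ equivariantly to a Cartan connection on $\mathcal G\times_P\tilde P$. This extension is not assumed to be normal. It has an underlying conformal spin structure $\mathcal C_{\mathcal D}$, which is that of Nurowski or Bryant. Since $P$ fixes $\chi_0\in\mathbb S/S'$, the constant function $\chi_0$ on $\mathcal G$ defines a spinor field $\chi_{\mathcal D}$ of weight $\frac12$.

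**Theorem.** *The map $\mathcal D\mapsto(\mathcal C_{\mathcal D},\chi_{\mathcal D})$ is a bijection from oriented generic distributions on $M$ to isomorphism classes over $M$ of pairs $(\mathcal C,\chi)$, where $\mathcal C$ is a split conformal spin structure and $\chi$ is a twistor spinor with $\langle\chi,\tau\rangle=\varepsilon$. Its inverse is given by $\mathcal D=\ker\chi$, and the extended Cartan connection is normal. In particular, the following are equivalent:*

1. *$\mathcal C$ is induced by an oriented generic distribution;*
2. *$\mathcal C$ carries a generic twistor spinor, with $\langle\chi,\tau\rangle$ of sign $\varepsilon$;*
3. *$\mathrm{Hol}(\mathcal C)$ is conjugate to a subgroup of $G$.*

## 3. The 3-form of a spinor

For nonzero $\chi\in S$ put $\varphi(u,v,w)=\langle\chi,uvw\chi\rangle$.

**Lemma 1.** *Let $D=\ker\chi$.*

*(a) $\varphi$ is a volume form on the 3-dimensional space $V/D$.*

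*(b) If $v\in D^\perp$, then $v\chi\in\mathbb R\chi$.*

*(c) Let $\psi:V\to S$ be linear with $\langle v\chi,\psi_v\rangle=0$ for all $v$. Then $\psi_v=vw\chi+\alpha(v)\chi$ for some $w\in V$ and $\alpha\in V^*$, which can be chosen to depend linearly on $\psi$.*

*Proof.* By (2), an element of $S$ orthogonal to $V\chi$ is a multiple of $\chi$.

(a) By (1), $\varphi$ is alternating, and it vanishes when $w\in D$. If it were zero, every $vw\chi$ would lie in $\mathbb R\chi$. This contradicts the irreducibility of $S$.

(b) The vector $v$ anticommutes with $D$, so $D$ annihilates $v\chi$.

(c) The form $\langle u\chi,\psi_v\rangle$ is skew and vanishes for $u\in D$, so it is a 2-form on $V/D$. By (a) it equals $\varphi(u,v,w)=\langle u\chi,vw\chi\rangle$ for a unique $w$ in a fixed complement of $D$. Thus $\psi_v-vw\chi$ is orthogonal to $V\chi$. ∎

The next lemma says that the 3-form of $\chi_0$ gives the structure constants of $\mathfrak p_+$.

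**Lemma 2.** *We have $D_0=\ker\chi_0$. Let $\varphi$ be the 3-form of $\chi_0$. For a suitable scaling of the Killing form, the bracket of $\mathfrak p_+$ and its action on $V=\mathfrak g/\mathfrak p$ are*
$$[Z^b,Z^c]=\varphi^{bc}{}_dZ^d,\qquad Z^b\cdot e^c=\varphi^{bc}{}_d\,e^d.$$
*Consequently*
$$(\partial^*\kappa)_a=[Z^b,\kappa_{ab}]-\tfrac12\varphi_a{}^{bc}\kappa_{bc}.\tag{3}$$

*Proof.* The algebra $\mathfrak p_+$ acts on $V$ by nilpotent elements of $\mathfrak{co}(V)$. These are trace-free, hence skew. So the identifications $\mathfrak p_+\cong V^*\cong V$ are $\mathfrak p_+$-equivariant, and under them $g([u,v],w)$ is a 3-form. Its kernel is $D_0$, which is therefore also the subspace of $V$ killed by $\mathfrak p_+$.

By Engel's theorem, the $P$-invariant subspace $\ker\chi_0$ meets $D_0$ nontrivially. Since $D_0$ is irreducible and has the same dimension, the two coincide. Now $g([u,v],w)$ and $\varphi$ are both volume forms on $V/D_0$. They are proportional, and rescaling makes them equal. ∎

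## 4. From the distribution to the spinor

We first show that it is enough to solve the twistor equation modulo $\chi$.

**Lemma 3.** *On a spin $n$-manifold with a split metric, let $\chi$ and $\tau$ be spinor fields with values in $S$ and $S'$. Suppose that*
$$\nabla_a\chi=\gamma_a\tau+\alpha_a\chi$$
*for a 1-form $\alpha$, and that $\lambda=\langle\chi,\tau\rangle$ is a nonzero constant. Then $\alpha=0$.*

*Proof.* Put $\nabla'=\nabla-\alpha$, $\tau_a=\nabla'_a\tau$, $\sigma=\gamma^a\tau_a$ and $F_{ab}=\nabla_a\alpha_b-\nabla_b\alpha_a$. Let $R_{ab}$ be the curvature of $\nabla$ on spinors. Differentiating $\nabla'_b\chi=\gamma_b\tau$ and skewing gives
$$(R_{ab}-F_{ab})\chi=\gamma_b\tau_a-\gamma_a\tau_b.$$
By the first Bianchi identity, $\gamma^aR_{ab}$ is multiplication by a vector and $\gamma^b\gamma^aR_{ab}$ is a scalar. So multiplying by $\gamma^a$, and then by $\gamma^b$, gives
$$(2-n)\tau_b-\gamma_b\sigma\in TM\cdot\chi,\qquad(2-2n)\sigma-F_{ab}\gamma^a\gamma^b\chi\in\mathbb R\chi.$$
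Pair the first relation with $\chi$ and the second with $\gamma_c\chi$. By (1),
$$(n-1)(n-2)\langle\chi,\tau_c\rangle=(1-n)\langle\chi,\gamma_c\sigma\rangle=\varphi_c{}^{ab}\nabla_a\alpha_b.$$
On the other hand, (1) gives $0=\nabla_c\lambda=2\lambda\alpha_c+\langle\chi,\tau_c\rangle$. Hence
$$\varphi_c{}^{ab}\nabla_a\alpha_b=-2(n-1)(n-2)\lambda\,\alpha_c.\tag{4}$$

In particular $\alpha$ vanishes on $\ker\chi$. By Lemma 1(b), $\alpha\chi=f\chi$ for a smooth function $f$, and then $g(\alpha,\alpha)=f^2$. Applying $\gamma^a\nabla'_a$ to $\alpha\chi=f\chi$ gives
$$(\nabla_a\alpha_b)\gamma^a\gamma^b\chi+(2-n)\alpha\tau=(df)\chi+nf\tau.$$
Pair this with $v\chi$. Using (4) and $\langle v\chi,\alpha\tau\rangle=2\lambda\alpha(v)-f\langle v\chi,\tau\rangle$, we obtain
$$-2n(n-2)\lambda\,\alpha(v)=\langle v\chi,(df)\chi+2f\tau\rangle.\tag{5}$$
For $v=\alpha$ this reads $-2n(n-2)\lambda f^2=2\lambda f^2$. So $f$ vanishes identically, and (5) gives $\alpha=0$. ∎

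**Proposition 4.** *The field $\chi_{\mathcal D}$ is a twistor spinor of $\mathcal C_{\mathcal D}$ with $\langle\chi_{\mathcal D},\tau\rangle=\varepsilon$ and kernel $\mathcal D$.*

*Proof.* The kernel is $\mathcal D$ by Lemma 2. Pull $\omega$ back by a local section of $\mathcal G$ and write
$$\omega=\theta+(\Gamma+\beta\,\mathrm{id})+\rho\ \in\ V\oplus\mathfrak{co}(V)\oplus V^*,$$
with $\Gamma$ skew. The coframe $\theta$ defines a metric in $\mathcal C_{\mathcal D}$. The section defines a spin frame, in which $\chi=\chi_{\mathcal D}$ is the constant $\chi_0$.

Write the Levi-Civita connection form as $\Gamma+K$, and put $K_{abc}=g(K_{e_a}e_b,e_c)=-K_{acb}$. Then $\kappa$ modulo $\mathfrak p$ is
$$T=d\theta+\Gamma\wedge\theta+\beta\wedge\theta=\beta\wedge\theta-K\wedge\theta,$$
with components
$$T_{abc}=\beta_ag_{bc}-\beta_bg_{ac}-K_{abc}+K_{bac}.$$

Fix $v\in V$ and put $h^{bc}=v^d\varphi_d{}^{bc}$. This tensor is skew and satisfies $h^{bc}v_c=0$. Reduce $v^a(\partial^*\kappa)_a=0$ modulo $\mathfrak p$ and take the inner product with $v$. By Lemma 2,
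$$0=v^ah^{bc}\big(T_{abc}-\tfrac12T_{bca}\big)=v^ah^{bc}\big(-K_{abc}+K_{bac}+K_{bca}\big)=-v^ah^{bc}K_{abc}.$$
Since $K_v$ acts on spinors by a constant multiple of $v^aK_{abc}\gamma^b\gamma^c$, this says that $\langle v\chi_0,K_v\chi_0\rangle=0$. By Lemma 1(c) there is a smooth vector field $w$ with $K_v\chi_0\equiv vw\chi_0$ modulo $\chi_0$.

Because $\omega$ is $\mathfrak g$-valued, $\omega\cdot s_0=0$. The $S$-component of this equation gives $\Gamma_v\chi_0\equiv v\tau_0$ modulo $\chi_0$. Therefore
$$\nabla_v\chi=(\Gamma_v+K_v)\chi_0\equiv v\tau\pmod{\chi},\qquad\text{where }\tau=\tau_0+w\chi_0.$$
By (1), $\langle\chi,\tau\rangle=\varepsilon$. Lemma 3 now gives $\nabla_v\chi=v\tau$. ∎

## 5. From the spinor to the distribution

**Proposition 5.** *Let $\chi$ be a twistor spinor of $\mathcal C$ with $\langle\chi,\tau\rangle=\varepsilon$. Then the normal geometry $(\tilde{\mathcal G},\tilde\omega)$ of $\mathcal C$ is the extension of a regular normal geometry $(\mathcal G,\omega)$ of type $(G,P)$ on which $\chi$ is the constant $\chi_0$.*

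*Proof.* Let $s:\tilde{\mathcal G}\to\{q=\varepsilon\}$ be the parallel tractor of $\chi$. Since $\tilde P$ is transitive on this quadric, $\mathcal G=s^{-1}(s_0)$ is a principal $P$-subbundle.

The restriction $\omega$ of $\tilde\omega$ to $\mathcal G$ satisfies $\omega\cdot s_0=-ds=0$, so it is $\mathfrak g$-valued. By dimension it is a Cartan connection, and its extension is $\tilde\omega$. Its curvature $\kappa$ is the restriction of the conformal curvature, so it takes values in $\mathfrak g\cap\tilde{\mathfrak p}=\mathfrak p$. Thus $\omega$ is regular. We show that both terms of (3) vanish.

*The first term.* The Killing form of $\tilde{\mathfrak g}$ restricts to a nonzero multiple of that of the simple algebra $\mathfrak g$. Scale it to agree with the form in Lemma 2. The orthogonal projection $\pi:\tilde{\mathfrak g}\to\mathfrak g$ is $\mathfrak g$-equivariant.

Let $\tilde Z^b\in V^*\subset\tilde{\mathfrak g}$ be dual to $e_b$. Then $\pi\tilde Z^b=Z^b$, since both have the same pairing with every element of $\mathfrak g$. As $V^*$ is abelian, conformal normality says that $[\tilde Z^b,\kappa_{ab}]=0$. Applying $\pi$ gives $[Z^b,\kappa_{ab}]=0$.

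*The second term.* Choose a metric in $\mathcal C$. The curvature annihilates $s$, so $W_{debc}\gamma^b\gamma^c\chi=0$. By the pair symmetry of $W$,
$$W_{bcde}\gamma^b\gamma^c\chi=0.$$
Taking the divergence gives
$$(\nabla^dW_{bcde})\gamma^b\gamma^c\chi=-W_{bcde}\gamma^b\gamma^c\gamma^d\tau=0,$$
because $W$ is trace-free and $W_{[bcd]e}=0$. Pairing these two equations with $\gamma_a\chi$ shows that $\varphi_a{}^{bc}$ annihilates both the Weyl and the Cotton component of $\kappa_{bc}$. So $\varphi_a{}^{bc}\kappa_{bc}=0$. This is an equation between sections of associated bundles, so it holds in particular at the points of $\mathcal G$. ∎

**Proof of the Theorem.** By Proposition 4 the map is well defined. By Proposition 5 and (A) it is surjective.

It is injective because $(\mathcal C_{\mathcal D},\chi_{\mathcal D})$ determines $\mathcal D=\ker\chi_{\mathcal D}$ together with its orientation. Indeed, $P$ maps onto the stabiliser of $\chi_0$ in $\mathrm{CSpin}(V)$. So the conformal spin frames coming from $\mathcal G$ are exactly those in which $\chi_{\mathcal D}$ equals $\chi_0$, and these frames define the orientation.

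Applied to $(\mathcal C_{\mathcal D},\chi_{\mathcal D})$, Proposition 5 therefore gives a regular normal geometry for the same oriented distribution, and its extension is normal. By (A) this geometry is isomorphic to the original one. So the extension of the original one is normal.

The equivalence of 1 and 2 follows by rescaling $\chi$ by a constant. Finally, 3 says that the holonomy fixes a point of $\tilde Gs_0=\{q=\varepsilon\}$. This means that there is a parallel spin tractor with $q(s)=\varepsilon$, which by (B) is equivalent to 2. ∎

## 6. Conformal Killing fields

Let $s$ be the tractor of $\chi=\chi_{\mathcal D}$. Let $\mathrm{Tw}^\perp$ be the space of twistor spinors whose tractors are $q$-orthogonal to $s$.

**Corollary** ([HS1, HS2]). *The map $\xi\mapsto\mathcal L_\xi\chi$ from conformal Killing fields to $\mathrm{Tw}^\perp$ has a canonical right inverse. Its kernel is the algebra $\mathrm{sym}(\mathcal D)$ of infinitesimal symmetries of $\mathcal D$. Thus the conformal Killing fields decompose as $\mathrm{sym}(\mathcal D)\oplus\mathrm{Tw}^\perp$. For $n=5$, $\mathrm{Tw}^\perp$ is isomorphic to the space of almost Einstein scales.*

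*Proof.* The local flow of $\xi$ preserves the twistor equation and $q$, so $\mathcal L_\xi\chi\in\mathrm{Tw}^\perp$. The correspondence in the Theorem is natural, so a flow preserves $(\mathcal C_{\mathcal D},\chi)$ exactly when it preserves $\mathcal D$. This identifies the kernel.

The map $A\mapsto-A\cdot s_0$ from $\mathfrak g^\perp$ to $s_0^\perp$ is injective and $G$-equivariant. Both spaces have dimension 7, so it is an isomorphism. Hence each parallel $s'\perp s$ determines a parallel adjoint tractor $A$ with $-A\cdot s=s'$.

The $\tilde P$-invariant vector field $X=\tilde\omega^{-1}(A)$ satisfies
$$\mathcal L_X\tilde\omega=dA+[\tilde\omega,A]+\kappa(X,\cdot)=\kappa(X,\cdot),$$
which is $\tilde{\mathfrak p}$-valued. So $X$ preserves the soldering form and descends to the lift of a conformal Killing field $\xi$ to the conformal spin frame bundle. Since $ds(X)=s'$, the spinor $\mathcal L_\xi\chi$ is the twistor spinor of $s'$.

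For $n=5$, Clifford multiplication on $s_0$ is a $G$-isomorphism $\mathbb R^7\to s_0^\perp$, and parallel standard tractors correspond to almost Einstein scales [BEG]. ∎

## References

[A] S. Armstrong, *Free 3-distributions: holonomy, Fefferman constructions and dual distributions*, arXiv:0708.3027.

[Ba] D. Baraglia, *$G_2$ geometry and integrable systems*, D.Phil. thesis, Oxford, 2009, arXiv:1002.1767.

[BEG] T. Bailey, M. Eastwood, A. R. Gover, *Thomas's structure bundle for conformal, projective and related structures*, Rocky Mountain J. Math. 24 (1994).

[BJ] H. Baum, A. Juhl, *Conformal Differential Geometry: Q-Curvature and Conformal Holonomy*, Birkhäuser, 2010.

[Br] R. Bryant, *Conformal geometry and 3-plane fields on 6-manifolds*, arXiv:math/0511110.

[C] A. Čap, *Correspondence spaces and twistor spaces for parabolic geometries*, J. Reine Angew. Math. 582 (2005).

[CG] A. Čap, A. R. Gover, *A holonomy characterisation of Fefferman spaces*, arXiv:math/0611939.

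[CS] A. Čap, J. Slovák, *Parabolic Geometries I: Background and General Theory*, AMS, 2009.

[H] F. R. Harvey, *Spinors and Calibrations*, Academic Press, 1990.

[HS1] M. Hammerl, K. Sagerschnig, *Conformal structures associated to generic rank 2 distributions on 5-manifolds – characterization and Killing-field decomposition*, SIGMA 5 (2009), 081.

[HS2] M. Hammerl, K. Sagerschnig, *The twistor spinors of generic 2- and 3-distributions*, arXiv:1004.3632.

[K] I. Kath, *$G^*_{2(2)}$-structures on pseudo-Riemannian manifolds*, J. Geom. Phys. 27 (1998).

[L] A. Lischewski, *Charged conformal Killing spinors*, arXiv:1403.2311.

[N] P. Nurowski, *Differential equations and conformal structures*, J. Geom. Phys. 55 (2005).
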